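\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Totally invariant divisors in arbitrary characteristic]{Totally invariant divisors of surjective endomorphisms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
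Let $f$ be any surjective endomorphism of a normal projective variety $X$ over an algebraically closed field. We show that the number of prime divisors totally invariant under an iterate of $f$ is either infinite or at most $\dim X+\rho(X)$, and we determine when it is infinite. Up to a purely inseparable morphism, only toric pairs attain the bound. If the number is one less than the bound, then $X$ is rationally connected. If it is two less and $f$ is separable, then $X$ is rationally connected or is birationally fibred over an elliptic curve.

For separable int-amplified endomorphisms, wildly ramified ones included, we prove more: if the number is one less than the bound, then $X$ is toric or the quotient of a toric variety by an involution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic exponent $p$, so $p=1$ in characteristic zero. Extending \cite[Theorem 1.3]{Zha}, Zhong \cite[Theorem 1.1]{Zho} proved that an int-amplified endomorphism of a $\Q$-factorial klt complex projective variety $X$ has at most $\dim X+\rho(X)$ totally invariant prime divisors. He also described $X$ when their number is within two of this bound. His proof runs an equivariant minimal model program. We use instead the semi-abelian Albanese variety of the complement of the divisors. This allows any ground field, any normal singularities and any surjective endomorphism.

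Let $f$ be a surjective endomorphism of a normal projective variety $X$. It is \emph{int-amplified} if $f^*H-H$ is ample for some ample divisor $H$. A closed subset $Z$ is \emph{totally invariant} if $f^{-1}(Z)=Z$, and \emph{totally periodic} if it is totally invariant under an iterate. Put
$$\TP_f(X)=\{V\mid V\text{ is a totally periodic prime divisor on }X\}.$$
This set is infinite for the identity and for Frobenius maps. To account for both, we call a nonconstant $u\in k(X)$ a \emph{Frobenius function} of $f$ if
$$(f^t)^*u=u^{p^j}\quad\text{for some }t\ge1,\ j\ge0 .$$

Let $\rho(X)$ be the rank of the group of Weil divisors modulo algebraic equivalence. It is the Picard number when $X$ is $\Q$-factorial. Let $X\dashrightarrow A$ be the universal rational map to an abelian variety, let $q(X)=\dim A$, and let $X_A\to A$ be the normalization of its graph. Here is the main theorem.

\begin{thm}\label{main}
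Let $X$ be a normal projective variety of dimension $n$ over $k$, and $f$ a surjective endomorphism of $X$. Put $c=\#\TP_f(X)$ and $\rho=\rho(X)$. Then $c=\infty$ if and only if $f$ has a Frobenius function. This never happens if $f$ is separable and int-amplified. Assume $c<\infty$, and let $D$ be the sum of the members of $\TP_f(X)$.
\begin{enumerate}
\item We have $c\le n+\rho$. If $q(X)>0$, then $c\le n+\rho-q(X)-1$.
\item If $c\ge n+\rho-2$ and $f$ is separable, then either $X$ is rationally connected and algebraically simply connected, or $A$ is an elliptic curve, all fibres of $X_A\to A$ are irreducible, and the general fibre is rationally connected. An iterate of $f^*$ is diagonalizable over $\Q$ on $\NS(X)_\Q$.
\item If $c\ge n+\rho-1$, then $X$ is rationally connected and algebraically simply connected. An iterate of $f^*$ is diagonalizable over $\Q$ on $\Cl(X)_\Q$.
\item If $c=n+\rho$, then there is a finite purely inseparable morphism from $X$ onto a toric variety, and $D$ is the preimage of the toric boundary. If $f$ is separable, then $(X,D)$ is itself a toric pair and $f$ is \'etale on $X\setminus D$.
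\end{enumerate}
\end{thm}

For int-amplified endomorphisms, rational connectedness in (3) and the fibration in (2) can be replaced by explicit descriptions. We allow $p$ to divide $\deg f$.

\begin{thm}\label{second}
In Theorem \ref{main}, assume that $f$ is separable and int-amplified.
\begin{enumerate}
\item If $c\ge n+\rho-1$, then either $X$ is toric and $D$ is contained in the toric boundary, or $p\neq2$ and $(X,D)$ is the quotient of a toric pair by an involution acting freely in codimension one. In both cases $X$ is rational, and a torus of dimension $n-1$ acts faithfully on $(X,D)$.
\item If $c=n+\rho-2$ and $X$ is not rationally connected, then $X_A$ or a quasi-\'etale double cover of $X_A$ is a Zariski locally trivial bundle over an elliptic curve with toric fibre.
\end{enumerate}
\end{thm}

In the setting of \cite{Zho} one has $X_A=X$, and the two theorems contain the bound and parts (2)--(4) of \cite[Theorem 1.1]{Zho}. Zhong also shows that $X$ is uniruled and $(X,D)$ is log canonical when $c\ge1$, and he obtains the toric case from \cite{BMSZ}. These two assertions do not extend to our setting. Log canonicity fails even for separable polarized endomorphisms of klt surfaces (Remark \ref{examples}).

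Over $\mathbb C$, Cantat \cite{Can} proved that sufficiently many totally invariant hypersurfaces of a manifold force an invariant fibration; see \cite{BMT} for an algebraic treatment. So in characteristic zero the finiteness criterion is essentially known, and our use of logarithmic forms follows this line of ideas. In arbitrary characteristic, Chang and Luo \cite{CL} bound the degrees of totally periodic subvarieties when $X$ is smooth and $f$ is int-amplified of degree prime to $p$. As they point out, their bound on the number of divisors is in general weaker than $n+\rho$. For complex surfaces, the quotients in Theorem \ref{second}(1) are the half-toric surfaces in Nakayama's classification \cite{Nak2,Nak3}. Related structure theorems in characteristic zero are in \cite{MYY,Yos}.

Section \ref{prelim} collects the tools, mostly concerning semi-abelian varieties. Both theorems are proved in Section \ref{proofs}.

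\section{Preliminaries}\label{prelim}

\subsection{Notation and terminology}

Let $\Cl^0(X)\subset\Cl(X)$ be the group of algebraically trivial Weil divisor classes. Pullback identifies $\Pic^0(A)$ with $\Cl^0(X)$ \cite{Lan}, and $\Cl(X)/\Cl^0(X)$ is finitely generated \cite{LN}. After tensoring with $\Q$, this quotient contains $\NS(X)_\Q$.

A surjective endomorphism of a projective variety is finite. It lifts to the normalized graph of any equivariant rational map to a projective variety, and we denote lifts by the same letter. If $f^*V=\lambda V$, we call $\lambda$ the \emph{multiplier} of $V$. Frobenius functions are defined for dominant endomorphisms of arbitrary varieties by the same formula as above.

\begin{lem}\label{basic}
Let $h$ be a finite surjective endomorphism of a normal variety $Y$. Put $K=k(Y)$ and $\phi=h^*$.
\begin{enumerate}
\item If $Z$ is closed and $h^{-1}(Z)\subset Z$, then $h^{-1}(Z)=Z$ and the components of $Z$ are totally periodic.
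\item Suppose $h$ lifts to a normal finite cover $Y'\to Y$. A prime divisor on $Y'$ is totally periodic if and only if its image is.
\item Let $F\supset k$ be a $\phi$-stable subfield which is separably closed in $K$. Let $V$ be a totally invariant prime divisor and $\nu=\ord_V|_F$. On any normal model of $F$ on which $\phi$ induces a finite endomorphism, the centre of $\nu$, if it exists, is totally invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The chain $h^{-m}(Z)$ stabilizes, so $h^{-1}(Z)=Z$ by surjectivity. Thus $h$ permutes the components of $Z$. If an iterate fixes all of them, they are totally invariant under it by going-down.

(2) One direction follows from (1). Conversely, an invariant prime divisor is totally invariant exactly when the local degree of $h$ along it is $\deg h$. Local degrees are multiplicative, so this property descends.

(3) Let $\nu'$ be any extension of $\nu|_{\phi F}$ to $F$. The ring $\phi K\otimes_{\phi F}F$ has only one prime ideal, so $\nu'$ and $\ord_V|_{\phi K}$ have a common extension to the compositum $F\cdot\phi K$, and then to $K$. This extension is $\ord_V$ by total invariance. Hence $\nu'=\nu$. Now $\nu\circ\phi$ is proportional to $\nu$, and every component of the preimage of its centre is the centre of such a $\nu'$.
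\end{proof}

\subsection{Int-amplified endomorphisms}

The first lemma is a variant of Meng's eigenvalue criterion \cite{Men}.

\begin{lem}\label{mult}
Let $f$ be int-amplified, and let $Y\to X$ be a generically finite surjective morphism from a normal projective variety to which $f$ lifts. Then every totally invariant prime divisor $V$ on $Y$ has multiplier $\lambda\ge2$.
\end{lem}

\begin{proof}
Pulling back from $X$ gives a big divisor $H$ such that $f^*H-(1+\epsilon)H$ is nef for some $\epsilon>0$. Choose $b>0$ with $bH-V$ big. Let $L$ be ample on $Y$ and $L_m=(f^m)^*L$. Dividing $V\cdot L_m^{n-1}\le bH\cdot L_m^{n-1}$ by $(\deg f)^m$ gives
$$\lambda^{-m}\,V\cdot L^{n-1}\le b(1+\epsilon)^{-m}\,H\cdot L^{n-1}$$
for all $m$. So $\lambda>1$.
\end{proof}

\begin{lem}\label{frob}
If $f$ has a Frobenius function, then $\TP_f(X)$ is infinite. A separable int-amplified endomorphism has no Frobenius function.
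\end{lem}

\begin{proof}
Let $(f^t)^*u=u^{p^j}$. For every $a$ algebraic over the prime field, $u-a$ is a Frobenius function, so the components of its zero divisor are totally periodic. Different values of $a$ give different components.

If $p^j=1$, these components have multiplier $1$ under an iterate, so $f$ is not int-amplified. If $p^j>1$, we extract $p$-th roots until $du\ne0$. Then $(f^t)^*du=0$, so $f$ is inseparable.
\end{proof}

\subsection{Rationally connected and toric varieties}

Rational connectedness is meant in the sense of \cite[IV.3.2]{Kol}. It is a birational property.

\begin{lem}\label{rc}
Let $X$ be normal and projective, and let $X\dashrightarrow\PP^m$ be dominant. Suppose the geometric generic fibre is irreducible and its reduction is rational of dimension at most two. Then $X$ is rationally connected and algebraically simply connected.
\end{lem}

\begin{proof}
We may replace $X$ by the normalized graph and assume $m>0$. Resolve the reduced generic fibre over the perfect closure of $k(\PP^m)$. After base change by a power of Frobenius, this gives a projective family dominating $X$ whose general fibres are smooth and rational. Its restriction to a general line has a section \cite{dJS}, and then a section through prescribed points of two general fibres \cite[IV.6.10]{Kol}. So $X$ is rationally connected. Moreover, over a general line $\ell$ there is a rational curve on $X$ which is purely inseparable over $\ell$.

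Let $X'\to X$ be a connected finite \'etale cover. It splits over the resolved geometric generic fibre. Hence, over an open set $S\subset\PP^m$, it is the pullback of a connected \'etale cover $S'\to S$. The preimage of $\ell$ in $S'$ is irreducible by Bertini's theorem. The rational curve above lifts to $X'$, so this preimage has degree one. Thus $X'=X$.
\end{proof}

Let $T$ be a torus with character lattice $M$, and let $\kappa\supset k$ be a field. A nonzero $\nu\in\operatorname{Hom}(M,\Q)$ defines a \emph{monomial valuation} of $\kappa(T)$ by $\nu(\sum a_mt^m)=\min\{\nu(m)\mid a_m\ne0\}$.

\begin{lem}\label{toric}
Let $Y\to S$ be a projective morphism from a normal variety onto a smooth variety. Let $k(Y)$ be a finite purely inseparable extension of $k(S\times T)$, over $k(S)$. Suppose the prime divisors of $Y$ induce exactly the prime divisors of $S\times T$ and finitely many monomial valuations. Then, Zariski locally on $S$, the extension comes from a finite morphism $Y\to S\times P$ with $P$ a projective toric variety. The monomial divisors are those lying over the toric boundary.
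\end{lem}

\begin{proof}
Let $V_i$ be the monomial divisors. We have $\Cl(S\times T)=\Pic(S)$. So after shrinking $S$ to an affine neighbourhood of a given point, $Y$ has an ample Cartier divisor $H=\sum a_iV_i$. Then $H^0(Y,jH)\cap k(S\times T)$ is the free $\OO(S)$-module on the monomials $t^m$ with $\ord_{V_i}(t^m)\ge-ja_i$ for all $i$. These modules form the graded ring of a rational polytope over $\OO(S)$. This ring contains the $p^l$-th powers of $\bigoplus_jH^0(Y,jH)$ for a fixed $l$. Now take $\operatorname{Proj}$.
\end{proof}

\subsection{Properties for semi-abelian cases}

In this subsection $G$ is an extension of an abelian variety $A$ by a torus $T$ with character lattice $M$, and $g:G\to G$ is a finite morphism. Thus $g$ is an isogeny $g_0$ followed by a translation. Let $\Phi$ be the endomorphism of $M$ induced by $g_0$.

Locally over $A$ we have $G=A\times T$, so we can speak of monomial valuations of $k(G)$ over $k(A)$. Such a valuation $\nu$ is a multiple of $\ord_{B_\nu}$, where $G\cup B_\nu$ is the toric bundle over $A$ defined by the ray of $\nu$. The divisor $B_\nu$ is a quotient $G/\Gm$.

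\begin{thm}[{Pink--Roessler \cite[Theorem 3.1]{PR}}]\label{PR}
Let $Z\subset G$ be an irreducible closed subvariety with $g(Z)=Z$, and let $G_Z$ be its reduced stabilizer. There are semi-abelian varieties $G_i$ with isogenies $\varphi_i$, subvarieties $Z_i\subset G_i$, and a homomorphism $h:\prod G_i\to G/G_Z$ with finite kernel, compatible with $\prod\varphi_i$ and $g_0$, such that $Z/G_Z$ is a translate of $h(\prod Z_i)$. Each $\varphi_i$ has a power which is the identity or the Frobenius of a model of $G_i$ over a finite field.
\end{thm}

\begin{lem}\label{PRcor}
Suppose in addition that $Z\neq G$ and that $Z$ lies in no translate of a proper algebraic subgroup. Then both $g$ and $g|_Z$ have a Frobenius function.
\end{lem}

\begin{proof}
Here $G/G_Z\ne0$ and $h$ is an isogeny. If all the $\varphi_i$ have finite order, an iterate of $g$ acts on $G/G_Z$ as a translation preserving $Z/G_Z$, hence trivially. Otherwise $G$ has a nonzero quotient $G_i$ on which an iterate of $g$ is Frobenius followed by a translation. By Lang's theorem we can remove the translation by changing the origin. The closure of the image of $Z$ is then defined over a finite field. In both cases the image of $Z$ has positive dimension, and the assertion follows.
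\end{proof}

\begin{defi}
Let $N_g$ be the identity component of the Zariski closure of $\bigcup_m(\ker g_0^m)(k)$. We call $g$ \emph{minimal} if it induces on $G/N_g$ a translation with Zariski dense orbits. Iterates of a minimal map are minimal.
\end{defi}

\begin{lem}\label{getmin}
Suppose $\dim A\le1$, $\Phi$ is diagonalizable with positive integer eigenvalues, and $g$ has no Frobenius function. Then an iterate of $g$ is minimal.
\end{lem}

\begin{proof}
On $G/N_g$ the kernels of the powers of $g_0$ have a bounded number of $k$-points, so $g_0$ is bijective there. Replace $G$ by $G/N_g$. A bijective isogeny of an elliptic curve to itself has a power which is the identity or a Frobenius, and the second case would give a Frobenius function. So after iterating, $g_0$ is the identity on $A$.

The eigenvalues of $\Phi$ are powers of $p$. Suppose $\Phi m=\lambda m$ with $m\neq0$ and $\lambda\ne1$. The class of $m$ in $\Pic^0(A)$ is killed by $\lambda-1$, so a multiple of $m$ extends to a character of $G$. A scalar multiple of this character is a Frobenius function, a contradiction. Hence $g_0$ is the identity on $T$, and so on $G$. The translation $g$ has no nonconstant invariant function, so its orbits are dense.
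\end{proof}

\begin{lem}\label{min}
Let $g$ be minimal.
\begin{enumerate}
\item A nonempty closed set $Z\subset G$ with $g^{-1}(Z)\subset Z$ equals $G$. The same holds on every quotient of $G$ to which $g$ descends.
\item Let $L$ be a finite separable extension of $F=k(G)$ such that $g^*$ extends to an endomorphism $\phi$ of $L$. Then $L=k(G')$ for an \'etale isogeny $G'\to G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $Z=g^{-m}(Z)$ for all $m$, so $Z$ is stable under $N_g$. Its image in $G/N_g$ is closed and contains an orbit. For quotients, take preimages.

(2) We start with an observation. Let $W\to G$ be any normal finite cover, and normalize an equivariant projective compactification of $G$ in $k(W)$. The automorphisms covering translations fix an ample numerical class, so they form an algebraic group. It maps to $G$ with finite kernel. Consequently, if a dense set of translations in a semi-abelian subvariety $N\subset G$ lift to $W$, then a semi-abelian variety isogenous to $N$ acts on $W$ compatibly.

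The fields $\phi^m(L)F$ decrease, so they stabilize at a field $L_\infty$. Comparing degrees gives $L_\infty=\phi^m(L_\infty)\otimes_{\phi^mF}F$ for all $m$. Let $W$ be the normalization of $G$ in $L_\infty$. Translations by $\ker g_0^m$ fix $\phi^mF$, so they lift to $W$. Hence a semi-abelian variety $H$ isogenous to $N_g$ acts on $W$.

The subgroup $(g_0-1)N_g$ contains every point of $N_g$ killed by a power of $g_0$. So $(g_0-1)N_g=N_g=(g_0-1)G$. Let $G_1$ be the reduced identity component of $\ker(g_0-1)$. Then $N_g\times G_1\to G$ is an isogeny. After a change of origin, $g$ preserves $G_1$ and acts on it as a translation with dense orbits. Some component $W_1$ of the preimage of $G_1$ in $W$ is periodic. An iterate of the lift of $g$ is a finite birational self-map of the normalization of $W_1$, hence an automorphism. By the observation, this normalization is dominated by a semi-abelian variety $H_1$ isogenous to $G_1$.

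We obtain a morphism $H\times H_1\to W$ whose composition with $W\to G$ is an isogeny followed by a translation. Since $\phi^m(L)\subset L_\infty$ for large $m$, the extension $L/F$ is contained in the extension defined by an isogeny onto $G$. The maximal separable subextension of the latter is defined by an \'etale isogeny, and Galois theory finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}\label{proofs}

By Lemma \ref{frob}, we may assume that $f$ has no Frobenius function. We replace $f$ by iterates whenever convenient. Put $K=k(X)$ and $q=q(X)$, and extend $\phi=f^*$ to an automorphism of an algebraic closure $\overline K$.

\subsection{The upper bound}

For the moment, let $V_1,\dots,V_c$ be any finitely many members of $\TP_f(X)$, let $D$ be their sum, and let $U=X_{\rm reg}\setminus D$. We may assume $f^*V_j=\lambda_jV_j$. Let $r$ be the rank of their span in $\Cl(X)/\Cl^0(X)$. Let $M$ be the lattice of algebraically trivial divisors supported on $D$. It has rank $c-r$.

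Let $\alpha:U\to G$ be the universal morphism to a semi-abelian variety \cite{Ser}. Consider a morphism from $U$ to an abelian variety $A'$, and an extension of $A'$ by $\Gm$ with class $P\in\Pic^0(A')$. A lift to the extension is a trivialization of $P$ on $U$. Up to a scalar, this is a divisor in $M$ with the class of $P$. Hence $G$ is the extension of $A$ defined by $M\to\Cl^0(X)=\Pic^0(A)$, and $\dim G=q+c-r$.

The map $\alpha\circ f$ is defined in codimension one on $U$, hence on all of $U$ by Weil's extension theorem. So $\alpha\circ f=g\circ\alpha$ for a morphism $g:G\to G$. Since $\alpha(U)$ lies in no translate of a proper subgroup, $g$ is surjective, hence finite. The induced map $\Phi$ on $M$ is $f^*$. It is diagonalizable, with eigenvalues among the $\lambda_j$.

By Lemma \ref{PRcor}, applied to the closure of $\alpha(U)$, the morphism $\alpha$ is dominant. Thus $c\le n+r-q$. In particular $\TP_f(X)$ is finite, and from now on the $V_j$ are all of its members. Put $F=k(G)\subset K$ and $e=n-\dim G$. Then
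\begin{equation}\label{defect}
n+\rho-c=e+q+(\rho-r).
\end{equation}
Theorem \ref{main}(1) now follows from the next lemma.

\begin{lem}\label{ample}
If $e=0$ and $q>0$, then the pullback of an ample class on $A$ is not in the $\Q$-span of the $V_j$ modulo algebraic equivalence. In particular $r<\rho$.
\end{lem}

\begin{proof}
Let $W$ be the normalization of $G$ in $K$. It carries a finite endomorphism induced by $\phi$. The prime divisors of $W$ which do not appear on $U$ are finite in number, and their union is stable under preimage. Suppose there is one, say $V$. We may assume it is totally invariant.

The image of $V$ is a $g$-invariant prime divisor of $G$, so by Lemma \ref{PRcor} it is a translate of a subgroup. Thus $V$ maps to a point of a one-dimensional quotient $G''$ to which $g$ descends. By Lemmas \ref{getmin} and \ref{min}(2), after replacing $G''$ by an isogenous group and iterating, $k(G'')$ is separably closed in $K$ and the map on $G''$ is minimal. The image of $V$ is then a totally invariant point by Lemma \ref{basic}(3). This contradicts Lemma \ref{min}(1).

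So every prime divisor of $W$ appears on $U$. If the lemma failed, some ample line bundle on $A$ would become trivial on $U$, hence on $W$. Taking norms, it would be torsion on $G$. This is impossible, because $\Pic(G)$ is the quotient of $\Pic(A)$ by a subgroup of $\Pic^0(A)$.
\end{proof}

\subsection{An equivariant model}

From now on $c\ge n+\rho-2$. Then $q\le1$, and we may assume that $g$ is minimal by Lemma \ref{getmin}.

Choose a basis of $M_\Q$ consisting of eigenvectors of $\Phi$. The corresponding coordinate hyperplanes cut out a projective fan. Let $\overline G\to A$ be the associated toric bundle; $g$ extends to it. Let $\alpha:Y\to\overline G$ be the normalized graph of $X\dashrightarrow\overline G$, and let $D_Y$ be the sum of the members of $\TP_f(Y)$. By Lemma \ref{basic}(1), $D_Y$ consists of the $V_j$ and the divisors exceptional over $X$, and it contains the preimage of $\overline G\setminus G$. A prime divisor of $Y$ is \emph{horizontal} if it dominates $\overline G$, and \emph{vertical} otherwise.

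\begin{lem}\label{model}
\begin{enumerate}
\item $F$ is separably closed in $K$. If $f$ is separable, then $g$ is \'etale and $K/F$ is separable.
\item Every fibre of $Y\to\overline G$ over $G$ is irreducible of dimension $e$.
\item Every vertical component of $D_Y$ induces a monomial valuation on $F$. The other vertical prime divisors correspond bijectively to the prime divisors of $G$.
\item If $r=\rho$, then on the generic fibre of $\alpha$ every divisor has a multiple linearly equivalent to a divisor supported on $D_Y$. If moreover $e>0$, then $D_Y$ has a horizontal component.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{min}(2), the separable closure of $F$ in $K$ is $k(G')$ for an isogeny $G'\to G$. As $U$ is normal, $U\to G$ lifts to $G'$. So $G'=G$ by universality.

Let $f$ be separable and $p>1$. Pullback by the universal morphism is injective on invariant $1$-forms \cite[Exp.~10, Th\'eor\`eme 4]{Ser}, and $f^*$ is injective on $\Omega_{K/k}$. So $g_0$ acts invertibly on invariant forms, which means that $g$ is \'etale. Since $g_0$ is integral over $\Z$, this action has finite order, and we may assume it is trivial. Let $\omega_i$ be a basis of the invariant forms. Suppose $\sum a_i\omega_i=0$ is a shortest nontrivial relation in $\Omega_{K/k}$, with one coefficient equal to $1$. Applying $\phi$ gives $\phi(a_i)=a_i$, so $a_i\in k$. This contradicts injectivity. Hence $K/F$ is separable.

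(2) By (1) and the flatness of $g$, the scheme $\alpha^{-1}(G)\times_{G,g}G$ is irreducible. So the finite morphism $(f,\alpha)$ maps $\alpha^{-1}(G)$ onto it. In other words, $f$ maps the fibre over $x\in G$ onto the fibre over $g(x)$. The set of points over which the assertion fails is therefore stable under $g^{-1}$, and so is its closure, as $g$ is open. This set is constructible and not dense, so it is empty by Lemma \ref{min}(1).

(3) Let $\nu$ be the valuation induced on $F$ by a vertical component of $D_Y$. We use Lemmas \ref{basic}(3) and \ref{min}(1) three times. First, the centre of $\nu$ on $A$ is $A$. So $m\mapsto\nu(t^m)$ is a well-defined linear form on $M$. Second, this form is nonzero, since otherwise $\nu$ would have a centre on $G$, which would be all of $G$. The form is an eigenvector of the transpose of $\Phi$, with eigenvalue the multiplier. So $g$ extends to a finite endomorphism of the corresponding $G\cup B_\nu$. Third, the centre of $\nu$ lies in $B_\nu$, hence equals $B_\nu$. The last assertion follows from (2).

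(4) Classes in $\Cl^0(X)$ come from $A$, and all exceptional divisors lie in $D_Y$. This gives the first assertion. For the second, apply it to an ample divisor.
\end{proof}

\subsection{The case $e=0$}\label{e0}

By Lemma \ref{model}, $K/F$ is purely inseparable, and $K=F$ if $f$ is separable. Moreover Lemma \ref{toric} applies to $X_A\to A$.

If $q=0$, then $X$ is finite and purely inseparable over a toric variety, and $D$ is the preimage of the boundary. In particular $r=\rho$ and $c=n+\rho$. Conversely, $c=n+\rho$ forces $e=q=0$ by \eqref{defect}. A separable finite endomorphism of a torus is \'etale, so Theorem \ref{main}(4) is proved.

In view of Lemma \ref{ample}, the possible triples $(e,q,\rho-r)$ are
\begin{equation}\label{cases}
\begin{array}{ll}
(0,0,0)&\text{if }c=n+\rho,\\
(1,0,0)&\text{if }c=n+\rho-1,\\
(0,1,1),\ (1,1,0),\ (1,0,1),\ (2,0,0)&\text{if }c=n+\rho-2.
\end{array}
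\end{equation}

\subsection{The cases $e=1$ and $e=2$}

Let $\overline F$ be the algebraic closure of $F$ in $\overline K$. It is stable under $\phi$. For a variety $S$ over $\overline F$, write $S^\phi$ for its conjugate.

\begin{lem}\label{moduli}
Let $S$ be a projective variety over $\overline F$ with a very ample line bundle $H$, a finite subset $\Sigma$, and a point $\xi\in S(\overline K)\setminus S(\overline F)$. Suppose that the isomorphism class of $(S,H,\Sigma,\xi)$ over $\overline K$ is fixed by $\Aut(\overline K/K)$, and is sent by $\phi$ to its $j$-th Frobenius twist for some $j\ge0$. Then $\Aut(S,H,\Sigma)$ is infinite.
\end{lem}

\begin{proof}
The isomorphism class is the orbit of a $\overline K$-point $z$ of a product of Hilbert schemes under a projective linear group. Let $Z$ be the closure of this orbit over the algebraic closure of the prime field. Every invariant rational function $u$ on $Z$ is defined at $z$. By hypothesis, $u(z)$ is purely inseparable over $K$, and $\phi^t(u(z))=u(z)^{p^{jt}}$ for sufficiently divisible $t$. Since $f$ has no Frobenius function, $u(z)\in k$.

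By Rosenlicht's theorem \cite{Ros}, these functions separate the orbits in an invariant dense open subset of $Z$. So the orbit of $z$ contains a $k$-point, and the quadruple is isomorphic to one defined over $k$. If $\Aut(S,H,\Sigma)$ were finite, this isomorphism would be defined over $\overline F$. Then so would $\xi$, a contradiction.
\end{proof}

\begin{lem}\label{curve}
Let $F\subset L\subset K$ be a $\phi$-stable field of transcendence degree one over $F$. Let $C$ be the smooth projective curve over $\overline F$ with function field $L\overline F$.
\begin{enumerate}
\item The genus of $C$ is at most one. It is zero if $L=K$ and $D_Y$ has a horizontal component.
\item If the genus is one and $q=0$, then $L$ is purely inseparable over a purely transcendental extension of $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma\subset C$ be the set of points over $D_Y$ if $L=K$, and the empty set otherwise. The map $\phi$ gives a finite morphism $C\to C^\phi$ under which the preimage of $\Sigma^\phi$ is $\Sigma$. Suppose $\deg(K_C+\Sigma)>0$. By Hurwitz's formula the morphism has separable degree one, so it is a relative Frobenius followed by an isomorphism. Apply Lemma \ref{moduli} to a multiple of $K_C+\Sigma$ and the generic point of $C$. It says that $\Aut(C,\Sigma)$ is infinite, which is absurd.

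(2) We may pass to $\phi$-stable subfields over which $L$ is purely inseparable. Replacing $L$ by $L^{p^l}F$ for large $l$, we may assume that $C$ is a smooth curve over $F$ with $L=F(C)$. Let $J$ be its Jacobian, and choose $N>0$ with $\Pic^N_C\cong J$. The map $C\to\Pic^N_C$, $x\mapsto[Nx]$, commutes with pushforward. So $F(J)$ is a $\phi$-stable subfield of $L$, and we may assume that $L/F(J)$ is separable.

Take a prime $\ell\ge7$ not dividing $p\deg f$. Then $J[\ell]\cong J^\phi[\ell]$, so $F'=F(J[\ell])$ is $\phi$-stable. By Lemma \ref{min}(2), $F'=k(T')$ for a torus $T'$, on which $\Gamma=\operatorname{Gal}(F'/F)$ acts by translations. The modular curve of level $\ell$ has positive genus, so the classifying map from $T'$ is constant. Thus $J_{F'}=E_{F'}$ for an elliptic curve $E$ over $k$. Since $E(F')=E(k)$, both $\phi$ and $\Gamma$ act on $E\times T'$ by products of morphisms.

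By Lemmas \ref{basic}(2) and \ref{frob}, $KF'$ contains no Frobenius function. Lemmas \ref{getmin} and \ref{min}(2) therefore give $LF'=k(G')$ for an isogeny $G'\to E\times T'$. The group $\Gamma$ acts on $G'$. It commutes with the maximal torus of $G'$, because that torus maps isogenously to $T'$. So a torus acts on $G'/\Gamma$ with orbits of codimension one. Hence $L=k(G'/\Gamma)$ is purely transcendental over the function field of a curve. This curve is rational since $q=0$.
\end{proof}

\begin{lem}\label{surface}
Suppose $(e,q,\rho-r)=(2,0,0)$ and $f$ is separable. Then $X$ has a rational map to a projective space as in Lemma \ref{rc}.
\end{lem}

\begin{proof}
Let $S$ be the normalization of the geometric generic fibre of $\alpha$. Then $f$ induces a finite separable morphism $h:S\to S^\phi$, which we also regard as a self-map of the scheme $S$. We first show that $S$ is birationally ruled.

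Suppose some horizontal component of $D_Y$ has multiplier greater than one. The curves on $S$ above it are totally invariant under an iterate, with multiplier greater than one. So the ramification divisor $R$ of $h$ is nonzero. If $NK_S\sim\Theta\ge0$ with $N>0$, then
$$NK_S\sim(h^m)^*\Theta+N\sum_{i<m}(h^i)^*R$$
has degree at least $m$ against a fixed ample divisor, for every $m$. This is impossible. So a resolution of $S$ has negative Kodaira dimension and is birationally ruled.

Suppose all horizontal multipliers equal one. By Lemma \ref{model}(4), an ample divisor on $Y$ has a multiple inducing a very ample $H$ on $S$ with $h^*H^\phi\sim H$. So $h$ is an isomorphism. By Lemma \ref{moduli} the linear algebraic group $\Aut(S,H)$ is infinite, and again $S$ is birationally ruled.

If $S$ is rational, take the map $\alpha$. Otherwise, let $C$ be the base of the ruling, a curve of positive genus. Every rational map from $S$ to a curve of positive genus factors through $C$. So $\overline F(C)$ is stable under $\phi$ and under $\Aut(\overline K/K)$. Put $L=K\cap\overline F(C)$. This field is $\phi$-stable and algebraically closed in $K$. By Galois descent, $\overline F(C)$ is purely inseparable over $L\overline F$. Lemma \ref{curve} now gives a map $X\dashrightarrow\PP^{n-1}$ whose reduced geometric generic fibre is a rational curve.
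\end{proof}

\subsection{The proof of Theorem \ref{main}(2) and (3)}

We go through the list \eqref{cases}. Suppose $q=0$. Then Lemma \ref{rc} applies to $X$, by Lemma \ref{model}(1) if $e=0$, by Lemma \ref{curve} if $e=1$, and by Lemma \ref{surface} if $e=2$.

Suppose $q=1$. Then the reduced geometric generic fibre of $\alpha$ is a point or a rational curve, by Lemmas \ref{model}(4) and \ref{curve}(1). So the general fibre of $X_A\to A$ is rationally connected, by Lemma \ref{rc} applied to its normalization. Every fibre is irreducible by Lemma \ref{model}(3), since $G\to A$ has irreducible fibres.

It remains to prove diagonalizability. The $V_j$ are eigenvectors, so this is clear when $r=\rho$. That completes (3), where $\Cl^0(X)=0$. In the case $(0,1,1)$, the pullback of a point of $A$ is a further eigenvector, independent of the $V_j$ by Lemma \ref{ample}.

Consider the case $(1,0,1)$. The components of $D_Y$ span a hyperplane in $\Cl(Y)_\Q$, and by Lemma \ref{model}(3) it contains all vertical divisors. If $D_Y$ had a horizontal component, the generic fibre would have geometric genus zero, and the components would span $\Cl(Y)_\Q$. So $D_Y$ is vertical. Let $d$ be the degree of $f$ on the generic fibre. For an ample divisor $H$ on $Y$ we can write
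$$H=H_0+H_1,\qquad f^*H_0=d(H_0+W)\quad\text{in }\Cl(Y)_\Q .$$
Here $W$ is supported on the components of $D_Y$ with multiplier $d$, and $H_1$ on the others. All three classes are $\Q$-Cartier, being obtained from $H$ by polynomials in $f^*$. It suffices to prove $W\sim_\Q0$.

Let $M'\subset M$ be the saturated sublattice spanned by the eigenvectors with eigenvalue different from $d$. Let $Z$ be the generic fibre of $Y$ over the torus $\operatorname{Spec}k[M']$. It is projective, by the choice of $\overline G$. The components of $D_Y$ which meet $Z$ are exactly those with multiplier $d$. For every $i\in\Z$, the ample class $(f^*)^iH$ restricts to $d^i(H+iW)$ on $Z$. Hence $W|_Z\equiv0$.

So on the normalized geometric fibre, a multiple of $W$ comes from $\Pic^0$ of the Albanese variety. This Albanese variety is generated by a general fibre of $\alpha$, because $\alpha(Z)$ is rational. As $W$ is trivial on such a fibre, $W|_Z$ is torsion. Thus $W$ is $\Q$-linearly equivalent to a combination of prime divisors not meeting $Z$. By Lemma \ref{model}(3), their classes lie in the span of the components of $D_Y$ with multiplier different from $d$. Therefore $W\sim_\Q0$. This proves Theorem \ref{main}. \qed

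\subsection{The proof of Theorem \ref{second}}

Let $f$ be separable and int-amplified. If $e=0$, the theorem follows from Subsection \ref{e0}. So by \eqref{cases} and Lemma \ref{model}(4), we may assume that $e=1$ and that $D_Y$ has a horizontal component. All multipliers on $Y$ are at least two by Lemma \ref{mult}. The horizontal ones equal the degree $d$ of $f$ on the generic fibre. The eigenvalues of $\Phi$ are at least two, and they are prime to $p$ because $g$ is \'etale.

\medskip
\textbf{Step 1: logarithmic smoothness.} Let $\omega_1,\dots,\omega_{n-1}$ be a basis of invariant forms on $G$. They form a basis of the logarithmic cotangent bundle of each $G\cup B_\nu$, and they pull back to logarithmic forms on $(Y,D_Y)$. Their wedge product $\omega$ is nonzero by Lemma \ref{model}(1), and $f^*\omega\in k^*\omega$. So its divisor of zeros $Z$, as a logarithmic form, satisfies $Z\ge f^*Z$. By Lemmas \ref{basic}(1) and \ref{mult}, $Z=0$. That is, for every prime divisor $E\subset Y$,
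\begin{equation}\label{LS}
\omega_1,\dots,\omega_{n-1}\text{ are linearly independent in }\Omega_Y(\log D_Y)\otimes k(E).
\end{equation}

\medskip
\textbf{Step 2: reduction to a polynomial.} The generic fibre $C$ of $\alpha$ is a regular, geometrically integral curve over $F$. The logarithmic ramification formula gives
$$\deg(K_C+D_Y|_C)\ge d\deg(K_C+D_Y|_C).$$
So $C$ is a smooth conic, and $D_Y|_C$ has degree one or two. Its points are separable over $F$ by \eqref{LS}.

Suppose $D_Y|_C$ is a single point of degree two. Its residue field is $k(G')$ for an \'etale double cover $G'\to G$, by Lemma \ref{min}(2). In this case we replace $X$, $X_A$, $Y$ and $\overline G$ by their normalizations after the base change $G'\to G$, and $A$ by the abelian quotient of $G'$. We undo this in Step 5. Lemma \ref{model}(1)--(3) and \eqref{LS} persist under base change by an \'etale isogeny to which $g$ lifts: part (1) is stable under such a base change, and the other proofs are unchanged.

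Now $K=F(w)$, where $w=\infty$ is a component of $D_Y$. After iterating,
$$\phi(w)=\Pi(w)=a_dw^d+\dots+a_0\in F[w].$$

\medskip
\textbf{Step 3: discs.} Let $G^+$ be the union of $G$ and the divisors $B_\nu$ induced by the vertical components of $D_Y$. It is a smooth toric bundle over $A$, and $g$ extends to a finite flat endomorphism of it.

Let $B$ be a prime divisor of $G^+$, and extend $\ord_B$ to $\overline F$. Consider the valuations of $\overline F(w)$ which extend $\ord_B$ and restrict on $K$ to a multiple of $\ord_E$ for a prime divisor $E\subset Y$. Each has a transcendental residue extension, so it is the Gauss valuation of a disc
$$\Delta=\{z\in\overline F\mid\ord_B(z-\gamma)\ge\varrho\}.$$
We call $\varrho$ its \emph{radius}. Let $\Sigma_B$ be the finite nonempty set of these discs.

For each such $E$, the function $\beta\mapsto\ord_E(w-\beta)$ attains a maximum on $F$. Otherwise $F$ would be dense in $K$, and $k(E)$ would equal $k(B)$. At a maximum, the initial form of $w-\beta$ does not lie in the associated graded ring $\operatorname{gr}F\subset\operatorname{gr}K$.

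Suppose $B$ meets $G$. Then $E$ is unique. By \eqref{LS} and Lemma \ref{model}(2), it has multiplicity one over $B$, and $k(B)$ is algebraically closed in $k(E)$. So the initial form above is transcendental over $\operatorname{gr}F$. Hence $\Sigma_B$ is a single disc, which has integral radius and meets $F$.

Now let $B$ be arbitrary. Since $f$ is finite, $\Sigma_B$ consists of exactly those discs which $\Pi$ maps onto a member of $\phi(\Sigma_{g(B)})$, where $\Sigma_{g(B)}$ is formed using $\ord_B\circ\phi$. The two sets have the same cardinality, because either $B$ meets $G$ or $g(B)=B$. The preimage of a disc under a polynomial is a union of discs, each mapping onto it. Therefore
\begin{equation}\label{total}
\Pi^{-1}(\Pi(\Delta))=\Delta\qquad\text{for every }\Delta\in\Sigma_B .
\end{equation}
In particular, if $\Delta$ has radius $\varrho$, then $\Pi(\Delta)$ has radius $\ord_B(a_d)+d\varrho$.

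A \emph{centre} over an open subset of $G^+$ is an element of $F$ lying in all the discs of $\Sigma_B$, for every $B$ meeting that subset.

\begin{claim}\label{centre}
There is a centre over the preimage of every affine open subset of $A$.
\end{claim}

If $d$ is invertible in $k$, take $\beta=-a_{d-1}/(da_d)$. It is the average of the roots of $\Pi-\Pi(\gamma)$ for any $\gamma$, so it lies in every disc by \eqref{total}.

\medskip
\textbf{Step 4: proof of Claim \ref{centre} when $d=0$ in $k$.} We proceed in four parts.

\smallskip
(a) \emph{Each $\Sigma_B$ is a single disc $\Delta_B$, and $\Delta_B$ meets $F$.} We may assume $B=B_\nu$. Then $g^*B=\lambda B$ for an eigenvalue $\lambda$ of $\Phi$, and $\lambda\ne d$ since $p\nmid\lambda$. Consider the finite set consisting of the radii of the discs in $\Sigma_B$ and the numbers $\ord_B(\gamma-\gamma')$ with $\gamma,\gamma'$ in two disjoint discs of $\Sigma_B$. By \eqref{total}, it is stable under
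$$\varrho\longmapsto(\ord_B(a_d)+d\varrho)/\lambda .$$
So it consists only of the fixed point $\varrho_B=\ord_B(a_d)/(\lambda-d)$. Hence there is just one disc.

Let $\beta\in F$ maximize $\ord_E(w-\beta)$, and let $y$ be the initial form of $w-\beta$. Suppose $\beta\notin\Delta_B$, and take $\gamma\in\Delta_B$. All conjugates of $\gamma$ over the henselization of $F$ lie in $\Delta_B$. So all conjugates of $\gamma-\beta$ have initial form $y$. Write the degree of its minimal polynomial as $p^jN$ with $p\nmid N$. The $p^j$-th elementary symmetric function of the roots shows that $y^{p^j}\in\operatorname{gr}F$.

Since $y\notin\operatorname{gr}F$, there is $u\in F^*$ whose initial form is a $p$-th power in $\operatorname{gr}K$ but not in $\operatorname{gr}F$. Then $du/u$ vanishes along $E$ as a logarithmic form, but not along $B$. This contradicts \eqref{LS}.

\smallskip
(b) \emph{Normalizing the radii.} Put $\kappa=k(A)$, and let $\varrho_B$ be the radius of $\Delta_B$. Since $\kappa[M]$ is factorial, we can rescale $w$ so that $\varrho_B=0$ whenever $B$ meets $G$ and dominates $A$. Then $a_d\in\kappa^*t^m$ for some $m\in M$. For $B=B_\nu$, the radius $\varrho_B$ is the value of $\ord_B$ on $m_0=(\Phi-d)^{-1}m\in M_\Q$.

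The integer $N=\det(\Phi-d)$ is prime to $p$. It suffices to prove the claim after base change by $[N]:G\to G$, because a centre can then be averaged over $\ker[N]$. So we may assume $m_0\in M$. After replacing $w$ by $t^{-m_0}w$, we have $\varrho_B=0$ for all $B$ dominating $A$, and all radii are integers.

\smallskip
(c) \emph{Centres exist locally on $G^+$.} Let $\mathcal J\subset F$ be the invertible sheaf defined by the conditions $\ord_B\ge\varrho_B$. Almost all $\Delta_B$ are unit discs, so the discs define a section $s$ of the quasi-coherent sheaf
$$\operatorname{coker}\Bigl(F\longrightarrow\bigoplus_BF/\mathcal J_B\Bigr).$$
The support $Z$ of $s$ is the closed set of points near which there is no centre. It has codimension at least two by (a). If $\beta$ is a centre near $x$, then $\Pi(\beta)$ lies in $\phi(\Delta_{g(B)})$ for all $B$ through $x$. So $g^*s$ vanishes at $x$, and by flatness $s$ vanishes at $g(x)$. Thus $g^{-1}(Z)\subset Z$. Lemma \ref{min}(1), applied to $G$ and to each $B_\nu$, gives $Z=\emptyset$.

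The centres therefore form a $\mathcal J$-torsor. Locally over $A$, the variety $G^+$ is a product and $\mathcal J$ is trivial. So the first higher direct image of $\mathcal J$ on $A$ is torsion-free. It remains to show that the class $\varepsilon\in H^1(G^+_\kappa,\OO)$ of the torsor on the generic fibre is zero.

\smallskip
(d) \emph{The vanishing of $\varepsilon$.} Call a polynomial in $F[w]$ \emph{bounded} if it takes integral values on $\Delta_B$ for every $B$ dominating $A$. These discs have radius zero. So Hasse derivatives of bounded polynomials are bounded, and so are the Hasse derivatives of $\Pi$ of positive order. The bounded constants form the field $\kappa$, because $G^+$ contains the generic points of all the boundary divisors of $\overline G$.

If all Hasse derivatives of $\Pi$ of positive order are constant, put $Q=\Pi$. Otherwise let $Q$ be a nonconstant bounded polynomial of least degree. In both cases $Q(w+z)-Q(w)$ is a nonzero additive polynomial $\Lambda(z)\in\kappa[z]$. Evaluating $Q$ at local centres gives
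$$\Lambda(\varepsilon)=g^*\varepsilon\ \text{ in the first case},\qquad\Lambda(\varepsilon)=0\ \text{ in the second}.$$

The group $H^1(G^+_\kappa,\OO)$ is the cokernel of $\kappa[M]\to\bigoplus_\nu\kappa[M]/\kappa[M]_{\nu\ge0}$. So it is graded by $M$. Its piece $H_m$ is $\kappa^{I_m}$ modulo the diagonal, where $I_m=\{\nu\mid\nu(m)<0\}$. We have $H_0=0$ and $I_m=I_{pm}=I_{\Phi m}$. Hence Frobenius maps $H_m$ injectively to $H_{pm}$, and $g^*$ maps it injectively to $H_{\Phi m}$.

Suppose $\varepsilon\ne0$, and let $\Xi\subset M\setminus\{0\}$ be the finite set of its weights. If $m\in\Xi$ has largest norm, then $\Lambda(\varepsilon)$ has a nonzero component of weight $(\deg\Lambda)m$. This excludes the second case. In the first case, for each $m\in\Xi$ we have $\Phi m=p^jm'$ for some $m'\in\Xi$ and $j\ge0$. Following this relation around a cycle gives $\Phi^im=p^lm$ with $m\in\Xi$, $i\ge1$ and $l\ge0$. This is impossible, as the eigenvalues of $\Phi$ are at least two and prime to $p$. Claim \ref{centre} is proved.

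\medskip
\textbf{Step 5: conclusion.} Let $A^\circ$ be a small affine neighbourhood of any point of $A$, over which $G=A^\circ\times T$. Translate $w$ by a centre. Then rescale it so that all discs over $A^\circ\times T$ have radius zero. If $D_Y$ has a second horizontal component $w=\gamma$, then $\Pi=a_d(w-\gamma)^d+\phi(\gamma)$. In that case $d$ is invertible by separability, and the centre chosen in Step 3 is $\gamma$.

The prime divisors of $Y$ over $A^\circ$ are now those of $A^\circ\times T\times\Gm$, together with finitely many monomial valuations in $(t,w)$. All components of $D_Y$ are of the second kind. The morphism $Y\to X_A$ contracts only components of $D_Y$, so Lemma \ref{toric} applies to $X_A$. Thus $X_A\to A$ is a Zariski locally trivial bundle with toric fibre, and $D$ lies in the toric boundary. If no double cover was taken in Step 2, the theorem is proved.

Otherwise, let $\iota$ be the covering involution. Both $w=0$ and $w=\infty$ are components of $D_Y$, so the totally periodic divisors form the whole toric boundary. The involution acts freely on the complement of this boundary, since it does so on $G'$. It exchanges $w=0$ and $w=\infty$, so it acts on the character lattice of $T\times\Gm$ as a reflection. If it fixed a boundary divisor pointwise, it would fix the ray of that divisor and all characters orthogonal to it. It would then act trivially on the lattice. So the double cover is quasi-\'etale.

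Finally let $q=0$. Then $G'\to G$ is an \'etale isogeny of tori of degree two, so $p\ne2$. The involution commutes with a subtorus of dimension $n-1$, which therefore acts on the quotient. The quotient is birational to the product of $\PP^{n-1}$ and a rational curve. This proves Theorem \ref{second}. \qed

\medskip
We close with examples and with one point that remains open.

\begin{remark}\label{examples}
Fix an integer $\ell>1$ prime to $p$.

(1) The power map $t\mapsto t^\ell$ of a projective toric variety $P$ has $c=n+\rho$. Its product with multiplication by $\ell$ on an abelian variety of Picard number one has $c=n+\rho-q-1$. So both bounds in Theorem \ref{main}(1) are attained.

(2) The purely inseparable morphism in Theorem \ref{main}(4) is needed. Let $p>1$, and factor the coordinatewise $p$-th power map as $\PP^2\xrightarrow{\beta}X\xrightarrow{\gamma}\PP^2$ with $X$ normal. Put $f=\beta\circ[\ell]\circ\gamma$, where $[\ell]$ is the power map. Then $f$ is int-amplified, and the homeomorphism $\gamma$ conjugates it to $[p\ell]$. So $c=3=n+\rho$. Here $X$ can be birational to any surface $z^p=h(x,y)$, and such surfaces need not be rational.

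(3) The following example is of the kind studied in \cite{Nak1}. For $p>1$, the map $(x,y)\mapsto(x^p-x,y^p-y)$ extends to $\PP^2$. It lifts to the blow-up of three $\mathbb F_p$-points on the line at infinity, and descends to the surface $X$ obtained by contracting the strict transform of that line, a $(-2)$-curve. The result is a separable polarized endomorphism with $c=3=n+\rho-2$. The contracted curve has discrepancy $-3/2$ with respect to $(X,D)$, so this pair is not log canonical.

(4) In Theorem \ref{main}(2), separability is used in an essential way only in Lemma \ref{surface}. We do not know whether it can be removed there.
\end{remark}

\end{document}
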